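\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wass}{\mathscr W}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}

\title[Hydrodynamic limits for local topological interactions]
{Viscous and inviscid hydrodynamic limits for topological models with local interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the deterministic Cucker--Smale model in which each of $N$ agents aligns with its $k$ nearest neighbors, when $k/N\to0$ and the coupling diverges. For $k\ge N^{2/(d+2)+\eps}$ we derive a pressureless Navier--Stokes-type system with density-dependent viscosity. The result holds as long as the limit solution is smooth, and the initial data need not be monokinetic. For fixed $k$ we prove that no viscosity appears, however strong the coupling: for monokinetic data and a short macroscopic time, the limit is the pressureless Euler system without alignment. In both cases propagation of chaos holds.
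\end{abstract}

\keywords{hydrodynamic limit, topological interaction, nearest neighbors, Cucker--Smale model, propagation of chaos}
\subjclass[2020]{35Q92, 35Q70, 82C22, 60K37}

\maketitle
\tableofcontents

\section{Introduction}

Flocks of birds and schools of fish move coherently over distances much larger than the range on which their members perceive each other. The models of Vicsek et al.\ \cite{V} and of Cucker and Smale \cite{CS} attribute this to a tendency of each agent to adopt the velocity of those around it. A basic task of the theory is to find the fluid equations that such rules produce on large scales.

Field measurements on starlings \cite{Ba} indicate that the relevant neighbors are selected by their rank in order of distance. A bird follows the six or seven closest birds, whether the flock is dense or sparse. Interactions of this kind are called topological.

Topological jump processes were studied in \cite{BD1,BD2,DP}, and symmetric topological fluid models in \cite{ST,LPe}. The deterministic topological Cucker--Smale model is due to Haskovec \cite{H}. Its mean-field limit was proved by Benedetto, Caglioti and Rossi \cite{BCR}. Benedetto, Paul and Rossi \cite{BPR} then obtained propagation of chaos and, for regularized monokinetic data, convergence to a nonlocal Euler-type system. In \cite{BCR,BPR} each agent interacts with a positive fraction of the group, at a rate of order one. In a real flock this fraction is very small, and one expects local equations. Such equations were computed formally in \cite{BBC} for a related model, by a zero-range limit taken after the mean-field one. To our knowledge, they have not been derived from the topological particle dynamics.

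In this paper we take the hydrodynamic limit directly. Each of $N$ agents on the $d$-dimensional torus aligns at rate $\lambda$ with its $k$ nearest neighbors, and the initial data are independent samples. We find two different behaviors.

If $N^{2/(d+2)+\eps}\le k=o(N)$ and $\lambda$ is proportional to $(N/k)^{2/d}$, the system becomes monokinetic after an initial layer, and its density and velocity solve
\[
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad
\partial_tu+(u\cdot\nabla)u=\mu\,\rho^{-2-2/d}\,\nabla\cdot(\rho^2\nabla u),
\]
with an explicit $\mu>0$, on any time interval on which this system has a smooth solution (Theorem \ref{thm:visc}).

If $k$ is fixed, for instance $k=7$, the viscous term is absent. For monokinetic data the limit is the same system with $\mu=0$, on a time interval independent of $N$ and \emph{uniformly in $\lambda\in(0,\infty)$} (Theorem \ref{thm:inv}). This includes the hyperbolic scaling limit of the unscaled microscopic model. It also shows that the formal zero-range equation is wrong for a bounded number of neighbors. We leave open the intermediate values of $k$, and the extension of Theorem \ref{thm:inv} up to the first singularity of the Euler flow.

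Several earlier results are related. Hydrodynamic limits starting from kinetic flocking equations are proved in \cite{KMT,KV,FK}. Fluid equations are derived from particles with smooth metric interactions of moderate range in \cite{O,CO}. For a \emph{fixed} sample of independent points, the convergence of nearest-neighbor graph Laplacians to differential operators is known \cite{THJ,CG,GNT}, and so is the trapping of the $k$-nearest-neighbor random walk on a Poisson process \cite{BCGT}. In our problem the graph is moved by the velocities that it averages. Independence is therefore lost at once, and the force is discontinuous, nonsymmetric and multiplied by a diverging constant.

Estimates of Dobrushin type give constants exponential in $\lambda$, so other methods are needed. For Theorem \ref{thm:visc} we split the error into a smooth part, controlled by Schauder theory, and a discrete remainder, controlled by the maximum principle. The two are coupled by a feedback term modeled on the nudging used in data assimilation \cite{AOT}. For Theorem \ref{thm:inv} we show that small closed groups of agents absorb the information about velocities. Their rare absence creates regions of fast relative motion which invade the surroundings. We control this invasion by moving fronts in a hierarchy of first-passage metrics, built on the decomposition into islands of G\'acs \cite{Ga} and Durand, Romashchenko and Shen \cite{DRS}.

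The paper is organized as follows. Section \ref{sec:2} defines the dynamics. Section \ref{sec:3} treats the viscous limit and Section \ref{sec:4} the case of finitely many neighbors. The Appendix contains an estimate on Poisson nearest-neighbor graphs.

\section{Model and general framework}\label{sec:2}

Let $\T^d=\R^d/\mathbb Z^d$, $d\ge1$, and let $|x-y|$ denote its distance. Given $1\le k<N$, we fix weights
\[
\kappa_1\ge\dots\ge\kappa_k\ge0,\qquad \sum_{m=1}^k\kappa_m=1,\qquad \kappa_m=0\ \text{ for }m>k.
\]
The agents $(x_i,v_i)\in\T^d\times\R^d$ evolve according to
\begin{equation}\label{eq:CS}
\dot x_i=v_i,\qquad \dot v_i=\lambda\sum_{j=1}^Np_{ij}\,(v_j-v_i),\qquad i=1,\dots,N,
\end{equation}
where $\lambda>0$, $p_{ii}=0$, and $p_{ij}=\kappa_m$ if $j$ is the $m$-th nearest neighbor of $i$. This is the model of \cite{H,BCR,BPR}, with a rank kernel supported on the first $k$ ranks and total rate $\lambda$.

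Ties are treated as follows. A \emph{ranking} seen from $i$ is a bijection $m_i$ from $\{j\ne i\}$ onto $\{1,\dots,N-1\}$ such that $m_i(j)<m_i(l)$ whenever $|x_j-x_i|<|x_l-x_i|$. The matrix $P=(p_{ij})$ is \emph{admissible} for $(x_1,\dots,x_N)$ if $p_{ii}=0$ and each row $(p_{ij})_{j\ne i}$ is a convex combination of vectors $(\kappa_{m_i(j)})_{j\neq i}$. A \emph{solution} is an absolutely continuous trajectory which satisfies \eqref{eq:CS} for a.e.\ $t$, with a measurable admissible $P(t)$. The set of admissible matrices is compact, convex and upper semicontinuous in the positions. Hence global solutions exist for every initial datum \cite[Chapter 2]{Fi}. Our estimates hold for all solutions, so we need neither uniqueness nor a regularization of the data.

Along a solution, the propagator of the linear equation $\dot g=\lambda(P-I)g$ is the stochastic matrix
\begin{equation}\label{eq:dyson}
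\mathsf S(t,s)=\e^{-\lambda(t-s)}\sum_{n\ge0}\lambda^n\int_{t>s_1>\dots>s_n>s}P(s_1)\cdots P(s_n)\de s_1\cdots\de s_n .
\end{equation}
In particular it does not increase $|g|_\infty\coloneqq\max_i|g_i|$, and $v(t)=\mathsf S(t,0)v(0)$.

For random initial data and any measurable choice of solutions, $F_{N:s}(t)$ denotes the law at time $t$ of the first $s$ agents. We write $\wass_1$ for the Wasserstein distance, $\omega_d$ for the volume of the unit ball, $B(z,r)$ for a ball, and $\|\cdot\|_\beta$ for the norm of $C^\beta(\T^d)$.

\section{Viscous limit for a growing number of neighbors}\label{sec:3}

In this section $k$ grows with $N$. We fix $\nu>0$ and set
\[
h\coloneqq(k/N)^{1/d},\qquad \lambda=\nu h^{-2}.
\]
We assume that there are a bounded non-increasing probability density $K$ on $[0,1]$ and a constant $C_K$ such that
\begin{equation}\label{eq:K}
\sum_{m=1}^k\Big|\kappa_m-\int_{(m-1)/k}^{m/k}K(z)\de z\Big|\le\frac{C_K}k .
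\end{equation}
This covers $\kappa_m=1/k$ and, more generally, $\kappa_m$ proportional to $K(m/k)$. We extend $K$ by $K(0)$ to the left of $0$ and by $0$ to the right of $1$. The limit system is
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_tu+(u\cdot\nabla)u=\mathcal L_\rho u\coloneqq\mu\,\rho^{-2/d}\big(\Delta u+2(\nabla\log\rho\cdot\nabla)u\big),
\end{aligned}\right.
\end{equation}
where
\[
\mu\coloneqq\frac{\nu}{2d\,\omega_d^{2/d}}\int_0^1K(z)z^{2/d}\de z .
\]
It is a hyperbolic--parabolic system, and smooth data with $\rho_0>0$ give a smooth solution at least for a short time \cite{VH}.

The initial data are $(x_i^0,v_i^0)=(x_i^0,u_0(x_i^0)+q_i)$, where the pairs $(x_i^0,q_i)$ are independent with law $G(x,q)\de x\,\mathfrak m(\de q)$. Here $\mathfrak m$ is a probability measure supported in $\{|q|\le\bar q\}$, the function $G$ is bounded and Lipschitz in $x$ uniformly in $q$, and
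\begin{equation}\label{eq:data}
\int G(x,q)\,\mathfrak m(\de q)=\rho_0(x),\qquad\int q\,G(x,q)\,\mathfrak m(\de q)=0 .
\end{equation}
Monokinetic data correspond to $\mathfrak m=\delta_0$. Any compactly supported Lipschitz density $f_0(x,v)$ with spatial density $\rho_0$ and mean velocity $u_0$ is also of this form.

\begin{thm}[From particles to the viscous system]\label{thm:visc}
Let $(\rho,u)$ be a smooth solution of \eqref{eq:NS} on $[0,T]\times\T^d$, with $\rho>0$ and initial datum $(\rho_0,u_0)$, and let $\Phi_t$ be the flow of $u$. Assume \eqref{eq:K} and \eqref{eq:data}. Given $\eps>0$, let $\alpha=\min(\eps/3,1/12)$. There are $C,h_0>0$ such that, if
\[
k\ge N^{\frac2{d+2}+\eps}\qquad\text{and}\qquad h\le h_0,
\]
then with probability at least $1-N^{-2}$ every solution of \eqref{eq:CS} satisfies
\begin{equation}\label{eq:main1}
\big|x_i(t)-\Phi_t(x_i^0)\big|+\big|v_i(t)-u(t,\Phi_t(x_i^0))-\e^{-\lambda t}q_i\big|\le Ch^{2\alpha}
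\end{equation}
for all $i$ and all $t\in[0,T]$. Consequently, with $f_t=\rho(t,x)\delta(v-u(t,x))$,
\[
\wass_1\big(F_{N:s}(t),f_t^{\otimes s}\big)\le Cs\,\big(h^{2\alpha}+\e^{-\lambda t}\big),\qquad 1\le s\le N .
\]
\end{thm}

\begin{oss}
The monokinetic form of the limit is a conclusion here, whereas in \cite{BPR} it is required of the data. The kernel $K$ may be discontinuous. The system \eqref{eq:NS} does not conserve momentum, which reflects the lack of symmetry of $P$.
\end{oss}

\begin{oss}
For monokinetic data, the sampling fluctuation of the initial force on an agent is of order $\lambda h/\sqrt k$. It vanishes exactly when $k\gg N^{2/(d+2)}$. We do not claim that this exponent is optimal for the convergence of trajectories.
\end{oss}

In the rest of the section $h$ is as small as needed, which forces $N$ to be large, and $C$ denotes constants independent of $N$, $k$ and the chosen solution. We put $\eta\coloneqq h^{1+3\alpha}$. The hypothesis on $k$ gives $h\ge N^{-1/(d+2)}$, hence $k\eta^2\ge N^{\eps/3}$ and
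\begin{equation}\label{eq:eta}
h^2+\sqrt{(\log N)/k}\le2\eta .
\end{equation}

We work in Lagrangian coordinates. If $X$ is a $C^2$ local diffeomorphism with $\det DX>0$, let $X_\#\rho_0=(\rho_0/\det DX)\circ X^{-1}$ and
\[
L^X\phi\coloneqq\big(\mathcal L_{X_\#\rho_0}(\phi\circ X^{-1})\big)\circ X
=\mathsf A(a,DX):D^2\phi+\mathsf B(a,DX,D^2X)\cdot D\phi .
\]
By the chain rule, $\mathsf A$ and $\mathsf B$ are smooth functions of their arguments and $\mathsf A$ is positive definite. The Lagrangian velocity $V(t,a)\coloneqq u(t,\Phi_t(a))$ solves $\partial_tV=L^{\Phi_t}V$.

We label the agents by the points
\[
a_i\coloneqq x_i^0+q_i/\lambda ,
\]
which account for the displacement during the initial layer. Let $c_1\in(0,1)$ be such that all the maps $\Phi_t+\xi$, with $t\le T$ and $\|\xi\|_1\le c_1$, multiply distances by a factor between $c_1$ and $1/c_1$. Fix $C_2\ge1$ with $\omega_dC_2^d\min\rho_0\ge3$, and let $C_1=4C_2/c_1^2$. Let $\mathcal S$ be the class of the sets
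\[
\{a+z:\ |z|\le C_1h,\ \pi_1(z)\le0,\ \pi_2(z)\le0\},
\]
where $a\in\T^d$, $\pi_1$ and $\pi_2$ are polynomials of degree at most four, and the last two inequalities may be strict. Randomness enters only through the following discrepancy estimate.

\begin{lem}\label{lem:disc}
With probability at least $1-N^{-2}$, for all $S\in\mathcal S$,
\begin{equation}\label{eq:disc}
\Big|\frac1k\#\{j:a_j\in S\}-h^{-d}\int_S\rho_0\Big|+\Big|\frac1k\sum_{j:\,a_j\in S}q_j\Big|\le C\eta .
\end{equation}
\end{lem}

\begin{proof}
The pairs $(a_j,q_j)$ are independent, with density $G(a-q/\lambda,q)=G(a,q)+O(h^2)$ with respect to $\de a\,\mathfrak m(\de q)$. Consider the sets $A=S\times\{q^{(l)}>s\}$, where $S\in\mathcal S$, $s\in\R$ and $q^{(l)}$ is a component of $q$. They are semialgebraic of bounded complexity, so their Vapnik--Chervonenkis dimension is bounded in terms of $d$. By the relative deviation inequality \cite[Theorem 5.1]{BBL}, with probability at least $1-N^{-2}$ the empirical frequency of every such $A$ differs from its probability $\Prob(A)$ by at most
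\[
C\big(\sqrt{\Prob(A)(\log N)/N}+(\log N)/N\big).
\]
Since $\Prob(A)\le Ch^d$, the claim follows from \eqref{eq:data} and \eqref{eq:eta}, after multiplying by $N/k=h^{-d}$ and integrating in $s$.
\end{proof}

From now on we assume \eqref{eq:disc}. We call a configuration \emph{regular at time $t$} if
\begin{equation}\label{eq:reg}
x_j=X(a_j)+\zeta_j,\quad X=\Phi_t+\xi,\qquad\|\xi\|_{2+\alpha}\le h^\alpha,\quad\lambda|\zeta|_\infty\le\bar q+1 .
\end{equation}
The next lemma is a consistency estimate which is uniform over all such deformations of the sample. We identify a function $\phi$ with the vector $(\phi(a_j))_j$.

\begin{lem}\label{lem:cons}
Let $P$ be admissible for a configuration satisfying \eqref{eq:reg}, and set
\[
\delta\coloneqq\eta+h^{1+\alpha}\|\xi\|_{2+\alpha}+|\zeta|_\infty/h\le Ch .
\]
Then:
\begin{enumerate}[i)]
\item for $\beta\in\{\alpha,1\}$,
\[
\big|\lambda(P-I)\phi-L^X\phi\big|_\infty\le C\frac\delta h\|\phi\|_1+Ch^\beta\|\phi\|_{2+\beta};
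\]
\item $|Pq|_\infty\le Ch$;
\item given $(t_*,a_*)$, let $J_*(z)=K\big(\omega_d\,\rho(t_*,\Phi_{t_*}(a_*))\,|D\Phi_{t_*}(a_*)z|^d\big)$. For every $i$,
\[
\sum_j\Big|p_{ij}-\frac1kJ_*\Big(\frac{a_j-a_i}h\Big)\Big|\le C\big(h^\alpha+|t-t_*|+|a_i-a_*|\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$ and write $z_j=a_j-a_i$. The ball $|z|\le C_2h$ contains more than $2k+1$ of the points $z_j$. By the choice of $C_1$, the corresponding agents are closer to $x_i$ than any agent with $|z_j|\ge C_1h/2$. So the latter have rank larger than $2k$.

Let $Q$ be the second-order Taylor polynomial of $z\mapsto X(a_i+z)-X(a_i)$ at $0$. It is a diffeomorphism near $0$, with uniform bounds on all derivatives of $Q$ and $Q^{-1}$, and
\[
x_j-x_i=Q(z_j)+O(h\delta)\qquad\text{for }|z_j|\le C_1h .
\]
For $|z|\le C_1h$ define
\[
M(z)\coloneqq h^{-d}\int_{\{|z'|\le C_1h,\ |Q(z')|\le|Q(z)|\}}\rho_0(a_i+z')\de z' ,
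\]
and let $M=+\infty$ elsewhere. Note that $M(z)\ge3$ for $|z|\ge C_1h/2$. A shell $\{||Q|-s|\le Ch\delta\}$ inside $\{|z|\le C_1h\}$ has volume $O(h^d\delta)$. Hence \eqref{eq:disc} gives, for every ranking,
\[
\min\big(m_i(j)/k,2\big)=\min\big(M(z_j),2\big)+O(\delta).
\]
By monotonicity, both $K(M(z_j))$ and the average of $K$ over $[(m_i(j)-1)/k,m_i(j)/k]$ lie between $K(M(z_j)+C\delta)$ and $K(M(z_j)-C\delta)$. Using \eqref{eq:K}, and \eqref{eq:disc} once more, we get
\begin{equation}\label{eq:l1}
\sum_j\Big|p_{ij}-\frac1kK(M(z_j))\Big|\le\frac Ck+\int_{[0,1]}\frac1k\#\{j:|M(z_j)-s|\le C\delta\}\,|\de K|(s)\le C\delta .
\end{equation}
Up to truncation at the value $2$, $M(z)$ differs from the argument of $K$ in $J_*(z/h)$ by $O(h^\alpha+|t-t_*|+|a_i-a_*|)$. The same comparison therefore proves iii). The superlevel sets of $K\circ M$ belong to $\mathcal S$ after translation by $a_i$, so ii) follows from \eqref{eq:l1}, \eqref{eq:disc} and the layer-cake formula.

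To prove i), let $\pi$ be the second-order Taylor polynomial of $z\mapsto\phi(a_i+z)-\phi(a_i)$. Replacing the increments of $\phi$ by $\pi$ costs $C\lambda h^{2+\beta}\|\phi\|_{2+\beta}$. By \eqref{eq:l1}, \eqref{eq:disc} and the layer-cake formula for both $K\circ M$ and $\pi$,
\[
\lambda\sum_jp_{ij}\pi(z_j)=\lambda h^{-d}\int K(M(z))\pi(z)\rho_0(a_i+z)\de z+O\Big(\frac\delta h\|\phi\|_1+\delta\|\phi\|_2\Big).
\]
Let $\varrho=Q_\#\rho_0(a_i+\cdot)$ and $\psi=\pi\circ Q^{-1}$, and change variable to $y=Q(z)$. The integral becomes $\int K(m(y))\psi(y)\varrho(y)\de y$, where $m(y)=h^{-d}\int_{B(0,|y|)}\varrho$. The kernel is radial and supported in $|y|\le Ch$, and $\psi(0)=0$. Thus the integral equals
\[
\frac1{2d}\Delta(\psi\varrho)(0)\int K(m(y))|y|^2\de y+O(h^{d+3}\|\phi\|_2).
\]
The image of $\varrho\de y$ under $m$ is $h^d\de m$, and $|y|^2=(1+O(h))\,h^2\big(m/(\omega_d\varrho(0))\big)^{2/d}$. Hence
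\[
\frac{\lambda h^{-d}}{2d}\int K(m(y))|y|^2\de y=(1+O(h))\,\mu\,\varrho(0)^{-1-2/d}.
\]
Since $\Delta(\psi\varrho)=\varrho\Delta\psi+2\nabla\varrho\cdot\nabla\psi$ at $0$, the main term is $\mathcal L_\varrho\psi(0)$. This equals $L^X\phi(a_i)$, which depends only on the second-order jets of $X$ and $\phi$ at $a_i$.
\end{proof}

We also need to know that the dynamics flattens oscillations on the scale $h$.

\begin{lem}\label{lem:osc}
For every $\Lambda\ge1$ there is an integer $n\ge1$ with the following property, for $h$ small enough. Let $[t-n/\lambda,t]\subset[0,T]$, and suppose that for a.e.\ $s$ in this interval $P(s)$ is admissible for a configuration regular at time $s$. Then every solution of $\dot g=\lambda(P-I)g$ satisfies
\[
|g_i(t)-g_j(t)|\le\tfrac14|g(t-n/\lambda)|_\infty\qquad\text{whenever }|a_i-a_j|\le\Lambda h .
\]
\end{lem}

\begin{proof}
It is enough to consider scalar $g$ with $|g|_\infty\le1$. If the claim is false, then for each $n$ there is a counterexample with $h\le1/n$, at a time $t_n$ and for a pair $(i_n,j_n)$. Along a subsequence, $t_n\to t_*$ and $a_{i_n}\to a_*$. We use the variables $z_j=(a_j-a_{i_n})/h$ and $s=\lambda(t-t_n)\in[-n,0]$.

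By \eqref{eq:disc}, $k^{-1}\sum_j\delta_{z_j}$ converges vaguely to $\rho_0(a_*)\de z$. Since $|\partial_sg_j|\le2$, along a further subsequence
\[
\frac1k\sum_jg_j(s)\delta_{z_j}\to\rho_0(a_*)\,\mathsf g(s,z)\de z,\qquad|\mathsf g|\le1,
\]
vaguely and locally uniformly in $s\le0$. The function $J=\rho_0(a_*)J_*$ is an even, compactly supported, Riemann integrable probability density. By Lemma \ref{lem:cons}\,iii),
\begin{equation}\label{eq:conv}
(Pg)_j(s)-(J*\mathsf g(s))(z_j)\to0,
\end{equation}
uniformly for bounded $(s,z_j)$, outside a null set of times. Therefore $\partial_s\mathsf g=J*\mathsf g-\mathsf g$ for all $s\le0$.

Let $\psi$ be a Schwartz function whose Fourier transform has compact support not containing $0$. On that support $\hat J$ is smooth, real and smaller than $1$. So $\psi_\sigma\coloneqq\e^{\sigma(J*\,\cdot\,-I)}\psi$ tends to $0$ in $L^1$ as $\sigma\to+\infty$. As $\int\mathsf g(s)\psi=\int\mathsf g(s-\sigma)\psi_\sigma$, this integral vanishes. Thus $\mathsf g(s)$ is a bounded function with spectrum in $\{0\}$, that is, a constant. By \eqref{eq:conv} and the identity
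\[
g_j(0)=\e^{-\sigma}g_j(-\sigma)+\int_{-\sigma}^0\e^s(Pg)_j(s)\de s,
\]
we get $\limsup_n|g_{i_n}(0)-g_{j_n}(0)|\le2\e^{-\sigma}$ for every $\sigma>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visc}]
Fix a solution of \eqref{eq:CS}. Let $\Lambda\ge1$ be a constant to be chosen, let $n$ be given by Lemma \ref{lem:osc}, and set
\[
\tau=n/\lambda,\qquad\gamma=1/(16n).
\]
Until $\Lambda$ is chosen, the constants $C$ do not depend on it, while the smallness required of $h$ may.

\smallskip
\emph{Decomposition of the error.}
For a vector $r=(r_j)$ define the local average
\[
\mathcal Mr(a)\coloneqq\frac{\sum_j(\Lambda h-|a-a_j|)_+\,r_j}{\sum_j(\Lambda h-|a-a_j|)_+}.
\]
By \eqref{eq:disc}, balls of radius $\Lambda h/2$ or $\Lambda h$ contain between $k\Lambda^d/C$ and $Ck\Lambda^d$ labels. Hence $\mathcal Mr$ is Lipschitz with constant $C|r|_\infty/(\Lambda h)$, and
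\begin{equation}\label{eq:M}
\|\mathcal Mr\|_0\le|r|_\infty,\qquad\|\mathcal Mr\|_\alpha\le C(\Lambda h)^{-\alpha}|r|_\infty .
\end{equation}
Let $\mathcal B_t\xi\coloneqq\partial_\sigma L^{\Phi_t+\sigma\xi}V|_{\sigma=0}$. This is a linear second-order differential operator in $\xi$, with smooth coefficients. We define $W(t,a)$, $\xi(t,a)$ and $r_i(t)$ by the linear system
\begin{equation}\label{eq:W}
\left\{\begin{aligned}
&\partial_tW=L^{\Phi_t}W+F,\quad W(0)=0,\qquad F=\mathcal B_t\xi+\gamma\lambda\,\mathcal Mr,\\
&\xi(t)=\int_0^tW(s)\de s,\qquad r_i=v_i-V(t,a_i)-W(t,a_i)-\e^{-\lambda t}q_i .
\end{aligned}\right.
\end{equation}
For given $F$, the Cauchy problem for $W$ has a unique solution, and
\begin{equation}\label{eq:sch}
\|W(t)\|_{2+\alpha}\le C\sup_{s\le t}\|F(s)\|_\alpha,\qquad\|W(t)\|_\alpha\le C\int_0^t\|F(s)\|_\alpha\de s .
\end{equation}
The first inequality is the Schauder estimate for sources that are merely measurable in time \cite[Section 2]{KP}. The second is Duhamel's formula, since the homogeneous evolution is bounded on $C^\alpha$. For fixed $h$, \eqref{eq:M} and \eqref{eq:sch} show that \eqref{eq:W} is a linear Volterra equation for $F$ in $L^\infty(0,T;C^\alpha)$. Picard iteration solves it on $[0,T]$.

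To deal with the initial layer, set
\[
\tau_0=h^{7/4},\qquad\vartheta(t)=(t+\tau_0)^{-3/4},\qquad\mathcal F(t)=\sup_{s\le t}\frac{\|F(s)\|_\alpha}{\vartheta(s)} .
\]
We apply the second estimate in \eqref{eq:sch} to $W$, and the first to $(t+\tau_0)W$, whose source is $(t+\tau_0)F+W$. With interpolation, this gives
\begin{equation}\label{eq:weighted}
\|W(t)\|_\alpha\le C(t+\tau_0)^{1/4}\mathcal F,\quad
\|W(t)\|_1\le C(t+\tau_0)^{1/2}\vartheta\mathcal F,\quad
\|W(t)\|_{2+\alpha}\le C\vartheta\mathcal F .
\end{equation}
Since $\lambda\tau_0\to\infty$ and $3\alpha\le1/4$, we also have
\begin{equation}\label{eq:layer}
h^{-1}\e^{-\lambda t}\le h^{-1}\tau_0^{3/4}\vartheta(t)\le h^{3\alpha}\vartheta(t),\qquad(t+\tau_0)^{1/2}\e^{-\lambda t}\le h^\alpha .
\end{equation}

Integrating $\dot x_i=v_i$ we find $x_i=X(t,a_i)+\zeta_i$, where
\[
X=\Phi_t+\xi,\qquad\zeta_i(t)=-\frac{\e^{-\lambda t}}\lambda q_i+\int_0^tr_i(s)\de s .
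\]
Define
\[
E(t)\coloneqq\int_0^t\big(\|W\|_{2+\alpha}+\lambda h^{-\alpha}|r|_\infty\big)\de s,\qquad H(t)\coloneqq\mathcal F(t)+E(t)+h^{2\alpha},
\]
and let $t^*$ be the largest $t\le T$ such that $E(t)\le h^\alpha$. For $t\le t^*$ the configuration is regular, $\|\xi\|_{2+\alpha}\le E$, and
\begin{equation}\label{eq:delta}
\delta/h\le C\big(h^{3\alpha}+h^\alpha E+\e^{-\lambda t}\big).
\end{equation}

\smallskip
\emph{Equation for the remainder.}
From \eqref{eq:CS} and \eqref{eq:W},
\begin{equation}\label{eq:r}
\dot r=\lambda(P-I)r-\gamma\lambda\,\mathcal Mr+f,\qquad|r(0)|_\infty\le Ch^2,
\end{equation}
where
\begin{align*}
f={}&\lambda\e^{-\lambda t}Pq+\big[\lambda(P-I)-L^X\big]V+\big[\lambda(P-I)-L^X\big]W\\
&+\big[L^XV-L^{\Phi_t}V-\mathcal B_t\xi\big]+\big[L^X-L^{\Phi_t}\big]W .
\end{align*}
Let $t\le t^*$. By Lemma \ref{lem:cons}\,ii), the first term is at most $C\e^{-\lambda t}/h$. By Lemma \ref{lem:cons}\,i) with $\beta=1$, the second is at most $C(\delta/h+h)$. With $\beta=\alpha$, and using \eqref{eq:weighted}--\eqref{eq:delta}, the third is at most
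\[
C(h^\alpha+\e^{-\lambda t})\|W\|_1+Ch^\alpha\|W\|_{2+\alpha}\le Ch^\alpha\vartheta\mathcal F .
\]
The last two terms are at most $C\|\xi\|_2^2\le Ch^\alpha E$ and $C\|\xi\|_2\|W\|_2\le Ch^\alpha\vartheta\mathcal F$. As $\vartheta\ge1/C$, we conclude that
\begin{equation}\label{eq:f}
\mathfrak f(t)\coloneqq\operatorname*{ess\,sup}_{s\le t}\frac{|f(s)|_\infty}{\vartheta(s)}\le Ch^\alpha H(t).
\end{equation}

\smallskip
\emph{Estimate of the remainder.}
Fix $t\le t^*$, and write $R=\sup_{s\le t}|r(s)|_\infty/\vartheta(s)$ and $\mathfrak f=\mathfrak f(t)$. Recall that $\gamma\lambda\tau=1/16$. Since $\tau/\tau_0\to0$, the ratio of the values of $\vartheta$ at two times at distance at most $\tau$ tends to $1$.

For $s\le\min(\tau,t)$, Duhamel's formula with the propagator $\mathsf S$ gives
\begin{equation}\label{eq:early}
|r(s)|_\infty/\vartheta(s)\le2\big(|r(0)|_\infty/\vartheta(0)+\tau\mathfrak f\big).
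\end{equation}
For $\tau\le s\le t$ and $|a_i-a_j|\le\Lambda h$, Duhamel's formula on $[s-\tau,s]$ and Lemma \ref{lem:osc} give
\[
|r_i(s)-r_j(s)|\le\vartheta(s-\tau)\Big(\frac R4+2\tau(\gamma\lambda R+\mathfrak f)\Big)\le\vartheta(s)\Big(\frac R2+3\tau\mathfrak f\Big).
\]
The same bound then holds for $|r-\mathcal Mr|_\infty$. We rewrite \eqref{eq:r} as
\[
\dot r=\lambda(P-I)r-\gamma\lambda r+\gamma\lambda(r-\mathcal Mr)+f
\]
and integrate from $\tau$ to $s$. For small $h$ we have $\vartheta(s')\le\vartheta(s)\e^{\gamma\lambda(s-s')/4}$ whenever $s'\le s$. Hence
\[
\frac{|r(s)|_\infty}{\vartheta(s)}\le\frac{|r(\tau)|_\infty}{\vartheta(\tau)}+\frac43\Big(\frac R2+19\,\tau\mathfrak f\Big).
\]
Together with \eqref{eq:early}, this yields $R\le C(h^2\tau_0^{3/4}+\tau\mathfrak f)$. By \eqref{eq:f},
\begin{equation}\label{eq:R}
\gamma\lambda R\le Ch^\alpha H(t).
\end{equation}

\smallskip
\emph{Conclusion.}
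By the definition of $F$, \eqref{eq:M} and \eqref{eq:R},
\[
\mathcal F(t)\le CE(t)+C\Lambda^{-\alpha}H(t).
\]
We now choose $\Lambda$ such that $C\Lambda^{-\alpha}\le1/2$, which also fixes $\gamma$. Then $H\le C(E+h^{2\alpha})$. By \eqref{eq:weighted} and \eqref{eq:R},
\[
\dot E\le C\vartheta\,(E+h^{2\alpha})\qquad\text{a.e.\ on }[0,t^*].
\]
The integral of $\vartheta$ over $[0,T]$ is bounded uniformly in $h$, so Gr\"onwall's lemma gives $E\le Ch^{2\alpha}$. For small $h$ this is less than $h^\alpha$. Thus $t^*=T$ and $H(T)\le Ch^{2\alpha}$.

It follows that $\|W\|_0$, $\|\xi\|_0$, $|\zeta|_\infty$ and $|r|_\infty\le\tau_0^{-3/4}R$ are all $O(h^{2\alpha})$. Since $|a_i-x_i^0|\le Ch^2$, this proves \eqref{eq:main1}. Finally, the points $(\Phi_t(x_i^0),u(t,\Phi_t(x_i^0)))$ are independent with law $f_t$. They provide the coupling for the estimate in $\wass_1$. The exceptional event contributes $O(sN^{-2})$, because the velocities stay bounded.
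\end{proof}

\section{Euler limit for a fixed number of neighbors}\label{sec:4}

We now fix $k$ and the weights, with $\kappa_k>0$. The limit system is
\begin{equation}\label{eq:euler}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad\partial_tu+(u\cdot\nabla)u=0 .
\end{equation}
If $u_0$ is $\mathsf L$-Lipschitz, its solution for $t<1/\mathsf L$ is given by $\rho(t)=(\mathrm{id}+tu_0)_\#\rho_0$ and $u(t,a+tu_0(a))=u_0(a)$.

\begin{thm}[From particles to Euler, for any coupling]\label{thm:inv}
Let the positions $x_i^0$ be independent, with a density $\rho_0$ such that $0<\rho_-\le\rho_0\le\rho_+$. There are $T_*\in(0,1/2]$, $C$ and $N_0$, depending only on $d$, $\kappa_1,\dots,\kappa_k$ and $\rho_\pm$, such that for $N\ge N_0$ the following holds with probability at least $1-N^{-2}$.

Let $\mathsf L>0$, let $u_0$ be $\mathsf L$-Lipschitz, and let $|v_i^0-u_0(x_i^0)|\le\mathsf LN^{-1/d}$ for all $i$. Then, for every $\lambda>0$, every solution of \eqref{eq:CS} satisfies
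\begin{equation}\label{eq:main2}
\max_i|v_i(t)-u_0(x_i^0)|\le\mathsf L\,\eps_N,\qquad\eps_N\coloneqq N^{-1/d}\e^{C(\log\log N)^3},
\end{equation}
for $0\le t\le T_*/\mathsf L$.

In particular, fix $u_0$ and let $f_t=\rho(t,x)\delta(v-u(t,x))$, where $(\rho,u)$ solves \eqref{eq:euler}. On the same time interval, $\wass_1(F_{N:s}(t),f_t^{\otimes s})\le C's\,\eps_N$, with $C'$ independent of $N$, $s$ and $\lambda$.
\end{thm}

\begin{oss}
The choice $\lambda=N^{1/d}$ describes the model with unit rate and unit mean density, observed on space and time scales of order $N^{1/d}$. The choice $\lambda=\nu(N/k)^{2/d}$ is that of Theorem \ref{thm:visc}. For smooth data, $\mathcal L_{\rho_0}u_0$ vanishes identically only if $u_0$ is constant. So the two theorems give different limits for every smooth nonconstant monokinetic datum, and Theorem \ref{thm:visc} cannot hold for bounded $k$.
\end{oss}

\begin{oss}
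Even an exponentially large coupling produces no macroscopic alignment before the time $T_*/\mathsf L$. This time is a fixed fraction of the interval on which \eqref{eq:euler} is guaranteed to be regular, but the value of $T_*$ given by the proof is very small.
\end{oss}

Given a locally finite subset of $\R^d$ without ties, we draw an edge $a\to b$ when $b$ is one of the $k$ nearest neighbors of $a$. A nonempty set of points is \emph{closed} if no edge leaves it. A closed group of agents receives no information from the others. The following static fact is a variant of the trapping result of \cite{BCGT}. We prove it in the Appendix in the form that we need.

\begin{prop}\label{prop:trap}
Let $\Pi$ be a Poisson process on $\R^d$ with intensity between $\rho_-$ and $\rho_+$. In the graph of $\Pi\cup\{0\}$, let $\mathcal R_s$ be the set of points that can be reached from $0$ by directed paths in $B(0,s)$. Then, for $s\ge1$,
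\[
\Prob(\mathcal R_s\text{ contains no closed set})\le Cs^{-d-1},
\]
where $C$ depends only on $d$, $k$ and $\rho_\pm$.
\end{prop}

We multiply lengths by $N^{1/d}/R$, where $R\ge1$ is a constant to be chosen, and we lift the configuration periodically to $\R^d$. In these units the initial positions are denoted by $a_i$. We fix a cubic lattice compatible with the periods, with spacing between $1/(2\sqrt d)$ and $1/\sqrt d$. Given $\epsilon>0$, a lattice site $z$ is \emph{good} if:
\begin{enumerate}[(G1)]
\item every unit ball with center in $B(z,6)$ contains at least $k+1$ points $a_i$;
\item from every point $a_i\in B(z,5)$ a directed path leads to a closed set, and both the path and the set lie in $B(z,6)$;
\item $B(z,10)$ contains at most $1/\epsilon$ points, and any three distinct points $a,b,c$ among them satisfy $\big||a-b|-|a-c|\big|>\epsilon$.
\end{enumerate}
Because of (G1), goodness depends only on the points in $B(z,10)$. Let $\mathcal E_0$ be the set of the sites that are not good. We sort them into levels as in \cite{Ga,DRS}. With $\ell_m\coloneqq\e^{(m+1)^3}$, define
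\begin{gather*}
\mathcal E_{m+1}\coloneqq\{z\in\mathcal E_m:\ \ell_m<|z-z'|\le\ell_{m+1}/3\ \text{ for some }z'\in\mathcal E_m\},\\
\mathcal D_m\coloneqq\mathcal E_m\setminus\mathcal E_{m+1}.
\end{gather*}
By construction,
\begin{equation}\label{eq:sep}
z,z'\in\mathcal D_m\quad\Longrightarrow\quad|z-z'|\le\ell_m\ \text{ or }\ |z-z'|>\ell_{m+1}/3 .
\end{equation}

\begin{lem}\label{lem:isl}
Let $m_N=\lceil\log_2(5\log N)\rceil$. One can choose $R$ and $\epsilon$, depending only on $d$, $k$ and $\rho_\pm$, so that $\Prob(\mathcal E_{m_N}\ne\emptyset)\le N^{-2}$ for $N$ large.
\end{lem}

\begin{proof}
First replace the sample by a Poisson process with intensity $N\rho_0$ on $\T^d$. As $R\to\infty$, the probability that (G1) fails at a given site tends to $0$. By Proposition \ref{prop:trap} and the Mecke formula, the probability that (G1) holds and (G2) fails is at most $CR^dR^{-d-1}$. For fixed $R$, the probability that (G3) fails tends to $0$ with $\epsilon$. These bounds are uniform in $z$ and in large $N$. The dependence has finite range. So, given $p>0$, we can choose $R$ and $\epsilon$ such that any $n$ distinct sites of the torus all belong to $\mathcal E_0$ with probability at most $p^n$.

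By induction, a site $z\in\mathcal E_m$ has a witness consisting of $2^m$ distinct sites of $\mathcal E_0$, at distance less than $\ell_m/2$ from $z$. Indeed, a witness of level $m+1$ is the union of the witnesses of $z$ and $z'$, which are disjoint. The number $\mathcal N_m$ of possible witnesses for $z$ satisfies $\mathcal N_0=1$ and $\mathcal N_{m+1}\le(C\ell_{m+1})^d\mathcal N_m^2$. Since $\sum_m2^{-m}\log\ell_m<\infty$, we get $\mathcal N_m\le C^{2^m}$, with $C$ depending only on $d$.

For $N$ large, $\ell_{m_N}$ is smaller than the period. Choosing $p=1/(\e C)$ we obtain
\[
\Prob(z\in\mathcal E_{m_N})\le\exp(-2^{m_N})\le N^{-5}.
\]
The torus has $O(N)$ sites. Conditioning the Poisson process to have exactly $N$ points gives back the original sample, and multiplies probabilities by at most $C\sqrt N$.
\end{proof}

From now on we assume $\mathcal E_{m_N}=\emptyset$, and the levels $m$ range from $0$ to $m_N-1$. Set
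\[
\bar\sigma_m\coloneqq\ell_m\e^{(m+1)^2},\qquad Z_m\coloneqq\{z\in\R^d:\dist(z,\mathcal D_m)\le4\bar\sigma_m\},\qquad Z_{<m}\coloneqq\bigcup_{l<m}Z_l .
\]
Let $d_m(z,z')$ be the infimum, over polygonal curves from $z$ to $z'$, of the length spent outside $Z_{<m}$. This pseudometric is bounded by the Euclidean distance. The next lemma shows that the free regions do not shorten long distances much.

\begin{lem}\label{lem:geo}
For every level $m$:
\begin{enumerate}[i)]
\item $d_m(z,z')\ge\frac12|z-z'|-\ell_m$;
\item if $\ell_m\le\sigma\le\bar\sigma_m$ and $Y$ is a closed subset of $\{\dist(\cdot,\mathcal D_m)\le4\sigma\}$, then a polygonal curve from $z$ to $z'$ spends a length at least $\frac12|z-z'|-13\sigma$ outside $Z_{<m}\cup Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $b_m=130\,\bar\sigma_m/\ell_{m+1}$ have sum less than $1/2$. Thus $c_m=\prod_{l<m}(1-b_l)\ge1/2$. We prove by induction that $d_m(z,z')\ge c_m|z-z'|-\ell_m$, which is clear for $m=0$.

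Assume this for $m$, and take $Y$ and a curve as in ii). Cut the curve into consecutive pieces, each staying within distance $\ell_{m+1}/10$ of its starting point, and all but the last ending exactly at that distance. By \eqref{eq:sep}, a piece meets $Y$ in a set of diameter at most $8\sigma+\ell_m\le9\sigma$. Remove from the piece the portion between its first and last visits to $Y$, and apply the induction hypothesis to the remaining arcs, of which there are at most two. If the endpoints of the piece are at distance $D$, its length outside $Z_{<m}\cup Y$ is at least
\[
c_m(D-9\sigma)-2\ell_m\ge c_m(D-13\sigma).
\]
For all pieces but the last, this is at least $c_{m+1}D$. Summing, the length of the curve outside $Z_{<m}\cup Y$ is at least $c_{m+1}|z-z'|-13\sigma$. This proves ii). Taking $Y=Z_m$ and $\sigma=\bar\sigma_m$, and using $13\bar\sigma_m\le\ell_{m+1}$, completes the induction.
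\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
We multiply time by $\mathsf L$ and rescale the velocities accordingly. The equations keep the form \eqref{eq:CS}, with another value of $\lambda$. The field $u_0$ becomes a $1$-Lipschitz field $U$, and $|v_i(0)-U(a_i)|\le1$. Fix a solution and define
\[
\zeta_i(t)\coloneqq x_i(t)-a_i-tU(a_i).
\]
Let $\eta>0$ be small, depending only on $\epsilon$. Let $\Omega\ge\max(2,1/\eta)$ be a constant to be chosen, and $T_*=1/\Omega$. The constants $C$ and $c$ below do not depend on $\Omega$ or $\lambda$.

\smallskip
\emph{The fronts.}
For $t\le T_*$ let
\begin{gather*}
\sigma_m(t)\coloneqq\ell_m\e^{\Omega(m+1)^2t}\in[\ell_m,\bar\sigma_m],\qquad
\mathcal Z_m(t)\coloneqq\{z:d_m(z,\mathcal D_m)\le\sigma_m(t)\},\\
\mathcal G(t)\coloneqq\R^d\setminus\bigcup_m\mathcal Z_m(t),\qquad
\Theta_t(z)\coloneqq\max_m\big(\sigma_m(t)-d_m(z,\mathcal D_m)\big)_+ .
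\end{gather*}
The distance to the empty set is $+\infty$. By Lemma \ref{lem:geo}\,i), $\mathcal Z_m(t)$ lies within distance $4\sigma_m(t)$ of $\mathcal D_m$, and in particular $\mathcal Z_m(t)\subset Z_m$. A point of $\mathcal G(t)$ is at distance more than $1$ from $\mathcal E_0$, so it is within distance $1$ of a good site. The function $\Theta_t(z)$ is continuous and non-decreasing in $t$, is $1$-Lipschitz in $z$, and vanishes on $\mathcal G(t)$.

Let $t^*$ be the largest time in $[0,T_*]$ such that
\begin{equation}\label{eq:boot}
|\zeta_i(s)|\le\eta\big(1+\Theta_s(a_i)\big)\qquad\text{for all }i\text{ and all }s\le t^*.
\end{equation}
Fix $s\le t\le t^*$ and $z\in\mathcal G(t)$, and put $y_i=x_i(s)-z-sU(z)$. Since $\Theta_s(a_i)\le|a_i-z|$ and $s\le\eta$, we have
\begin{equation}\label{eq:view}
|y_i-(a_i-z)|\le2\eta\,(1+|a_i-z|)\qquad\text{for all }i .
\end{equation}
So, seen from $z$, the whole configuration is a small relative perturbation of the initial one.

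\smallskip
\emph{The graph near $\mathcal G(t)$.}
We draw two consequences from \eqref{eq:view}. When $p_{ij}(s)>0$, we identify $j$ with a periodic image nearest to $x_i(s)$.

(a) \emph{Let $\bar z$ be a good site with $|\bar z-z|\le1$, and let $a_i\in B(\bar z,6)$. Then $p_{ij}(s)\ge\kappa_k$ if $a_i\to a_j$ in the initial graph, and $p_{ij}(s)=0$ otherwise.}

Indeed, by (G1) the initial neighbors of $a_i$ are within distance $1$ of it. Distances between agents starting in $B(\bar z,10)$ change by $O(\eta)$, so by (G3) their order as seen from $i$ is preserved. The other agents remain at distance at least $3$ from $x_i(s)$.

(b) \emph{If $p_{ij}(s)>0$ and $z$ lies on the segment $[a_i,a_j]$, then $|a_j-z|\le4$.}

Take $z$ as the origin and suppose that $|a_j|>4$. By (G1) there are $k+1$ agents $l$ with $|a_l|\le1$, and they satisfy $|y_l-y_i|\le|y_i|+1+4\eta$. If $|a_i|\le1$, then $|y_i|\le1+4\eta$ and
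\[
|y_j-y_i|\ge|a_j|(1-C\eta)-|y_i|>|y_i|+1+4\eta .
\]
If $|a_i|>1$, the direction of $y_i$ is within $C\eta$ of that of $a_i$, which is opposite to that of $a_j$. Projecting on the direction of $y_i$ gives
\[
|y_j-y_i|\ge|y_i|+|a_j|(1-C\eta)>|y_i|+1+4\eta .
\]
In both cases at least $k$ agents other than $i$ are strictly closer to $i$ than $j$ is. This contradicts $p_{ij}(s)>0$.

\smallskip
\emph{The backward walk.}
We read \eqref{eq:dyson} probabilistically; see \cite{Co} for this point of view on flocking. Let $t>s_1>\dots>s_n>0$ be the points of a Poisson process of rate $\lambda$ on $[0,t]$. Given these times, let $Y_0=i,Y_1,\dots,Y_n$ be the Markov chain whose $l$-th transition matrix is $P(s_l)$, lifted to $\R^d$. Denoting by $\mathbf P$ and $\mathbf E$ the probability and expectation for this chain,
\begin{equation}\label{eq:rep}
|v_i(t)-U(a_i)|=|\mathbf E\,v_{Y_n}(0)-U(a_i)|\le1+\mathbf E|a_{Y_n}-a_i| .
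\end{equation}

Call \emph{trap} a closed set of the initial graph contained in $B(\bar z,6)$, for a good site $\bar z$ within distance $1$ of a point of $\mathcal G(t)$. By (a), the chain cannot leave a trap. Let $\Gamma$ be the polygonal curve through $a_{Y_0},a_{Y_1},\dots$, stopped at step $n$ or when the chain first enters a trap. Its endpoint is within distance $12$ of $a_{Y_n}$. Let $S$ be the length that $\Gamma$ spends in $\mathcal G(t)$.

Call an agent \emph{exposed} if its initial position is within distance $4$ of a point of $\mathcal G(t)$. By (b), $S$ is at most four times the number of visits of $\Gamma$ to exposed agents. By (a), (G2) and (G3), after each such visit $\Gamma$ stops within $1/\epsilon$ steps with conditional probability at least $\kappa_k^{1/\epsilon}$. This bound holds for any given jump times. The Markov property then yields
\begin{equation}\label{eq:tail}
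\mathbf P(S\ge x)\le C\e^{-cx},\qquad x\ge0,
\end{equation}
with constants independent of $\lambda$.

If $\Gamma$ meets none of the sets $\mathcal Z_m(t)$, its length is $S$. Otherwise let $m$ be the highest level that it meets. The part of $\Gamma$ outside $Z_{<m}\cup\mathcal Z_m(t)$ lies in $\mathcal G(t)$, so it has length at most $S$. By Lemma \ref{lem:geo}\,ii), the endpoints of $\Gamma$ are at distance at most $2S+26\sigma_m(t)$. Moreover, following $\Gamma$ up to its first entrance in $\mathcal Z_m(t)$, we see that
\[
D_m\coloneqq d_m(a_i,\mathcal D_m)\le S+\sigma_m(t).
\]
In all cases,
\[
|a_{Y_n}-a_i|\le12+2S+26\sum_m\sigma_m(t)\,\mathbf 1\{S\ge D_m-\sigma_m(t)\}.
\]
With \eqref{eq:rep} and \eqref{eq:tail}, we obtain for $t\le t^*$
\begin{equation}\label{eq:vel}
|\dot\zeta_i(t)|=|v_i(t)-U(a_i)|\le C+C\sum_m\sigma_m(t)\,\e^{-c(D_m-\sigma_m(t))_+}.
\end{equation}

\smallskip
\emph{Conclusion.}
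Since $\dot\sigma_m=\Omega(m+1)^2\sigma_m$, a change of variable gives
\[
\int_0^t\sigma_m(s)\,\e^{-c(D_m-\sigma_m(s))_+}\de s\le\frac{c^{-1}+(\sigma_m(t)-D_m)_+}{\Omega(m+1)^2}.
\]
Integrating \eqref{eq:vel} and summing over $m$, we find
\[
|\zeta_i(t)|\le\frac C\Omega\big(1+\Theta_t(a_i)\big),\qquad t\le t^* .
\]
We choose $\Omega$ such that $C/\Omega\le\eta/2$. This improves \eqref{eq:boot}, and so $t^*=T_*$ by continuity. Then \eqref{eq:vel} gives
\[
|v_i(t)-U(a_i)|\le C\ell_{m_N}\le\e^{C(\log\log N)^3},
\]
which is \eqref{eq:main2} in the original units. Integrating in time, $|x_i(t)-x_i^0-tu_0(x_i^0)|\le\eps_N$. The estimate in $\wass_1$ follows by coupling with the independent points $(x_i^0+tu_0(x_i^0),u_0(x_i^0))$, as in Theorem \ref{thm:visc}.
\end{proof}

\section*{Appendix: proof of Proposition \ref{prop:trap}}

Let $\mathcal A_s$ be the event that $\mathcal R_s$ contains no closed set. We compare $\mathcal A_{4s}$ with $\mathcal A_s$, for large $s$, by inserting a small closed cluster. Set
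\[
M=(\log s)^2,\qquad r=\frac1{2(M+1)},\qquad\delta=c_0r,
\]
where $c_0>0$ is small and depends only on $d$ and $k$. Let $\mathcal Y$ be the set of the points $y$ such that:
\begin{enumerate}[i)]
\item $B(y,\delta)\subset B(0,4s)\setminus B(0,s)$;
\item $B(y,\delta)$ lies in the open ball $B(a,|a-b|)$, for some edge $a\to b$ with $a\in\mathcal R_{4s}$;
\item $\dist(y,\Pi\cup\{0\})>4\delta$.
\end{enumerate}

We first bound the volume $|\mathcal Y|$ from below. Let $\mathcal H$ be the event that each unit ball with center in $B(0,4s)$ contains at most $M$ points. Its complement has probability $O(s^{-n})$ for every $n$. On $\mathcal A_{4s}$ the set $\mathcal R_{4s}$ is not closed, so there is a self-avoiding path from $0$ whose last vertex, and only that one, is outside $B(0,4s)$. We regard it as a polygonal curve. For each multiple $n$ of $3$ in $[2s,3s]$, choose a point of the curve of norm $n$, and follow the curve until it leaves the unit ball around that point. On $\mathcal H$ this arc consists of at most $M+1$ segments, so one of them has length at least $2r$. It is part of an edge $a\to b$ with $a\in\mathcal R_{4s}$.

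The open ball of radius $r$ around the midpoint of this segment lies in $B(a,|a-b|)$, so it contains at most $k$ points of the configuration. If $c_0$ is small, a fixed fraction of it belongs to $\mathcal Y$. The balls obtained for different $n$ are disjoint. Therefore
\begin{equation}\label{eq:Y}
|\mathcal Y|\ge c\,s\,r^d\qquad\text{on }\mathcal A_{4s}\cap\mathcal H .
\end{equation}

Now take a configuration in $\mathcal A_{4s}$ and add to it a cluster $\mathcal C=\{y_0,\dots,y_k\}$, with $y_0\in\mathcal Y$ and $|y_l-y_0|<\delta$. By iii), each point of $\mathcal C$ has the other $k$ as its neighbors, so $\mathcal C$ is closed. An edge between old points in the new graph is also an edge of the old graph. An old point whose neighbors have changed has an edge to $\mathcal C$, and by ii) this is the case for some $a\in\mathcal R_{4s}$. Following an old path from $0$ to $a$, up to its first vertex whose neighbors have changed, we see that $\mathcal C$ is contained in the new set $\mathcal R'_{4s}$ of reachable points.

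A closed subset of $\mathcal R'_{4s}$ disjoint from $\mathcal C$ would be closed in the old graph. It would also be contained in $\mathcal R_{4s}$, because no path leaves $\mathcal C$. This is excluded on $\mathcal A_{4s}$. Hence every closed subset of $\mathcal R'_{4s}$ meets $\mathcal C$, and thus contains it. There are two consequences. By i), the new configuration belongs to $\mathcal A_s$. Moreover, it determines $\mathcal C$ as the smallest closed subset of $\mathcal R'_{4s}$.

So a configuration arises in this way from at most $(k+1)!$ ordered tuples $(y_0,\dots,y_k)$, and from none if it is not in $\mathcal A_s$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives
\[
\rho_-^{k+1}(\omega_d\delta^d)^k\;\E\big[\,|\mathcal Y|\,\mathbf 1_{\mathcal A_{4s}}\big]\le(k+1)!\;\Prob(\mathcal A_s).
\]
Together with \eqref{eq:Y}, this yields
\[
\Prob(\mathcal A_{4s})\le C\,\frac{(\log s)^{2d(k+1)}}s\,\Prob(\mathcal A_s)+Cs^{-d-2}.
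\]
Iterating this inequality $d+2$ times, starting from $\Prob(\mathcal A_s)\le1$, proves the proposition. \qed

\end{document}
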